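\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Freiman $2$-models in nonabelian groups]{A note on Freiman $2$-models in nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green showed that for $s\ge64$, a set of small doubling in a nonabelian group may have no large subset with a good Freiman $s$-model. Hegyv\'ari and Hennecart extended this to $s\ge6$, and Shkredov to $s\ge5$.

We obtain the full range $s\ge2$. For every $\theta>0$ there are $\varphi>1$ and arbitrarily large sets $A_0$ with $|A_0\cdot A_0|=|A_0|$ such that no subset $A$ of size at least $|A_0|^\theta$ has a $2$-model of order less than $|A|^{\varphi}$. The exponent $\varphi$ tends to $2$ as $\theta\to1$, which is best possible for doubling less than $3/2$.
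\end{abstract}

\maketitle

\section{\bf Introduction}

For subsets $X,Y$ of a group we put $XY=\{xy: x\in X,\ y\in Y\}$, and we define $X^r$ and $X^{-1}$ accordingly. We write ${}^gx=gxg^{-1}$ and $[g;h]=ghg^{-1}h^{-1}$. The centre of a group $H$ is $Z(H)$, and $p$ is always an odd prime.

Given $s\ge2$, a map $\pi$ from a subset $A$ of a group into a group $G$ is a \emph{Freiman $s$-isomorphism} onto its image if
$$
a_1^{\epsilon_1}\cdots a_s^{\epsilon_s}=b_1^{\epsilon_1}\cdots b_s^{\epsilon_s}
\iff
\pi(a_1)^{\epsilon_1}\cdots \pi(a_s)^{\epsilon_s}=\pi(b_1)^{\epsilon_1}\cdots \pi(b_s)^{\epsilon_s}
$$
for all $a_i,b_i\in A$ and $\epsilon_i=\pm1$. When such a map exists and $G$ is finite, we call $G$ an \emph{$s$-model} of $A$. Every $s$-model is a $2$-model, so lower bounds for the order of a model are strongest when $s=2$.

By a result of Green and Ruzsa \cite[Proposition 1.2]{GR}, a finite subset $A$ of an abelian group with $|A^2|\le K|A|$ has an $s$-model of order at most $(10sK)^{10K^2}|A|$. Green \cite{G} found that this fails in nonabelian groups, even if one may pass to a subset. He gave arbitrarily large sets $A_0$ with $|A_0^2|<2|A_0|$ such that all $s$-models of all subsets $A$ with $|A|\ge|A_0|^\theta$ have order at least $|A|^\varphi$, where $s=64$, $\theta=22/23$ and $\varphi=24/23$. Hegyv\'ari and Hennecart \cite{HH} proved this for $s=6$, $\theta=43/44$ and $\varphi<33/32$. The best result known to us is due to Shkredov \cite{S}, who obtained $s=5$, $5/6<\theta<1$ and, up to a constant factor, $\varphi=6\theta/5$.

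These proofs take $A_0$ in a Heisenberg group and transfer the identity $[a;b]c=c[a;b]$ to the model, which uses $s\ge5$. As noted in \cite{HH}, the optimal value $s=2$ is out of reach of that method. We prove the following.

\begin{thm}\label{th1}
For every $\theta\in(0,1]$ there is a number $\varphi_\theta>1$ such that, for any positive integer $n$, one can find a finite group $H$ and a set $A_0\subset H$ satisfying:
\begin{itemize}
\item[i)] $|A_0|>n$ and $|A_0\cdot A_0|=|A_0|$;
\item[ii)] if $A\subset A_0$ and $|A|\ge|A_0|^\theta$, then every $2$-model $G$ of $A$ has order $|G|\ge|A|^{\varphi_\theta}$.
\end{itemize}
For $\theta>5/6$, any $\varphi_\theta<6\theta-4$ is admissible.
\end{thm}

The value of $s$, the doubling constant and the range of $\theta$ are thus all optimal. The exponent exceeds Shkredov's throughout his range, and at $\theta=43/44$ it replaces the $33/32$ of \cite{HH} by $41/22$. Its limit $2$ as $\theta\to1$ is sharp as long as the doubling is less than $3/2$, and no further:

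\begin{prop}\label{upper}
A finite set $A$ with $|A^2|<\frac32|A|$ has, for every $s$, an $s$-model of order less than $\frac94|A|^2$. On the other hand, there are arbitrarily large sets $A$ with $|A^2|=\frac32|A|$ all of whose $2$-models have order at least $|A|^3/8$.
\end{prop}

We do not determine the best exponent for a given $\theta<1$, and for $\theta\le5/6$ our proof gives no numerical value for $\varphi_\theta$.

The sets in Theorem \ref{th1} are cosets of normal subgroups. This is possible because translations need not be Freiman isomorphisms in a nonabelian group. The method also applies to Green's original sets. Let $\mathrm{Heis}(p)$ be the group of triples $[x,y,z]\in\F_p^3$ with the law
$$
[x,y,z][x',y',z']=[x+x',y+y',z+z'+xy'].
$$

\begin{thm}\label{thH}
Let $8/9<\theta\le1$ and let $p$ be large enough. There is an integer $1\le L<p$ such that $A_0=\{[x,y,z]\in \mathrm{Heis}(p):0\le x<L\}$ satisfies:
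\begin{itemize}
\item[i)] $|A_0\cdot A_0|<2|A_0|$;
\item[ii)] if $A\subset A_0$ and $|A|\ge|A_0|^\theta$, then every $2$-model $G$ of $A$ has order $|G|\ge c|A|^{(9\theta-6)/2}$, where $c>0$ is absolute.
\end{itemize}
\end{thm}

In place of nilpotency, we show that a $2$-model retains enough of the conjugation action of $A$ for one of its subgroups to have a large prescribed quotient. Section \ref{s2} collects the tools and proves Proposition \ref{upper}. Section \ref{s3} uses the density of $A$ in $A_0$ to prove Theorem \ref{thH} and the case $\theta>5/6$ of Theorem \ref{th1}. Section \ref{s4} treats arbitrary $\theta$, using instead the density of $\pi(A)$ in a supposedly small model.

\section{\bf Some properties of finite groups and of Freiman $2$-isomorphisms}\label{s2}

We shall refer to the following facts.
\begin{enumerate}
\item Let $\pi:A\to G$ be a Freiman $2$-isomorphism. The formulas
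\begin{gather*}
P(ab)=\pi(a)\pi(b),\\
Q(a^{-1}b)=\pi(a)^{-1}\pi(b),\qquad Q(ab^{-1})=\pi(a)\pi(b)^{-1}
\end{gather*}
define an injective map $P$ on $A^2$ and a map $Q$ on $A^{-1}A\cup AA^{-1}$. The two formulas for $Q$ are consistent, since $a^{-1}b=cd^{-1}$ means $bd=ac$.

\item Let $\mathrm{Aff}(q)$, $q\ge3$, be the group of maps $t\mapsto\lambda t+\beta$ of $\F_q$ with slope $\lambda\ne0$. For $H=\mathrm{Aff}(q)$, let $V$ be the subgroup of translations and put $\kappa=q$. For $H=\mathrm{Heis}(p)$, put $V=Z(H)$ and $\kappa=p^2$. In both cases $H/V$ is abelian, and the irreducible representations which are nontrivial on $V$ have degree $|H|/\kappa$. The centralizer of a noncentral element is abelian of order at most $\kappa$. Hence an element commuting with two noncommuting elements is central.

\item If $\Gamma$ is a finite nonempty subset of a group and $|\Gamma^2|\le K|\Gamma|$, there is $X\subset\Gamma$ with $|X|\ge|\Gamma|/K$ and
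$$
|(X\cup X^{-1}\cup\{1\})^r|\le(2K)^{O_r(1)}|X|\qquad(r\ge1).
$$
Indeed, Petridis \cite[Theorem 1.5]{P} gives a nonempty $X\subset\Gamma$ with $|YX\Gamma|\le K|YX|$ for all finite $Y$. Taking $Y=\{1\}$ and $Y=\Gamma$, we get $|\Gamma|\le K|X|$ and $|X^3|\le K^3|X|$. The bound for longer products follows from \cite[Proposition 2.40]{TV}.

\item (Ol'shanskii \cite{O}.) Let $m\ge4$ and $d=\binom m2$. There is an alternating bilinear map $\omega:\F_p^d\times\F_p^d\to\F_p^m$ which does not vanish on $U\times U$ for any $m$-dimensional subspace $U$. Indeed, there are fewer than $p^{md}$ such subspaces, and a random $\omega$ vanishes on a given one with probability $p^{-md}$.

\item (Freiman \cite{F}; see also \cite[Section 3]{BGT}.) If $|A^2|<\frac32|A|$, then $N=AA^{-1}$ is a group of order $|A^2|$, and $A\subset Ng=gN$ for some $g$.

\item (Horo\v sevski\u\i\ \cite[Theorem 2]{Ho}.) Every automorphism of a finite group $N$ has order at most $|N|$.
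\end{enumerate}

\begin{proof}[Proof of Proposition \ref{upper}]
Take $N$ and $g$ from Property 5, and let $\alpha$ be the automorphism of $N$ induced by $g$. For $n_i\in N$ we have
$$
(n_1g)^{\epsilon_1}\cdots(n_sg)^{\epsilon_s}=wg^{\epsilon_1+\dots+\epsilon_s},
$$
where $w\in N$ depends only on $\alpha$, the $n_i$ and the signs. Thus $ng\mapsto n\alpha$ is a Freiman $s$-isomorphism from $A$ into $N\rtimes\langle\alpha\rangle$. By Property 6, this group has order at most $|N|^2<\frac94|A|^2$.

Now let $a=[1,0,0]$, $b=[0,1,0]$ and $A=aV\cup bV\subset\mathrm{Heis}(p)$, so that $|A|=2p$ and $|A^2|=3p$. In any $2$-model,
$$
\pi(cv)=\pi(c)Q(v)=Q(v)\pi(c)\qquad(c\in A,\ v\in V).
$$
Hence $Q$ is an injective homomorphism on $V$, and $Q(V)$ centralizes $\pi(A)$. For $v=[0,0,1]$, the relation $ab=b(av)$ gives $[\pi(a);\pi(b)]=Q(v)$. Taking commutators with $\pi(a)$ and $\pi(b)$, we see that the elements $\pi(a)^i\pi(b)^jQ(v)^l$, $0\le i,j,l<p$, are distinct.
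\end{proof}

We also need a relative form of the mixing inequality of Gowers \cite{Go} and Babai, Nikolov and Pyber \cite{BNP}. Estimates of this type for the two groups of Property 2 were used by Shkredov \cite{S}.

\begin{lemma}\label{mix}
Let $H,V,\kappa$ be as in Property 2, and let $X,Y\subset H$ be nonempty. If $x\in X$, $y\in Y$, $v\in V$ are independent and uniform, then the $\ell^1$-distance between the laws of $xy$ and $xyv$ is at most
$$
\left(\frac{\kappa|XYV|}{|X||Y|}\right)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\mu_X$ be the uniform probability on $X$, and write $\widehat f(\rho)=\sum_hf(h)\rho(h)$ for an irreducible unitary representation $\rho$ of degree $d_\rho$. In the Hilbert--Schmidt norm, Parseval's identity reads $\sum_\rho d_\rho\|\widehat\mu_X(\rho)\|^2=|H|/|X|$. So $\|\widehat\mu_X(\rho)\|^2\le\kappa/|X|$ when $\rho$ is nontrivial on $V$. The difference $f$ of the two laws has $\widehat f(\rho)=\widehat\mu_X(\rho)\widehat\mu_Y(\rho)$ for these $\rho$, and $\widehat f(\rho)=0$ for the others. Hence $\sum_hf(h)^2\le\kappa/(|X||Y|)$. Since $f$ is supported on $XYV$, the Cauchy--Schwarz inequality finishes the proof.
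\end{proof}

\section{\bf Dense subsets: the Heisenberg group and the range $\theta>5/6$}\label{s3}

Both results of this section come from the next statement.

\begin{prop}\label{rigid}
There is an absolute constant $C>2$ with the following property. Let $H,V,\kappa$ be as in Property 2, and let $A\subset H$ be nonempty with
\begin{equation}\label{dense}
|A|^3\ge C\kappa|A^2V|^2.
\end{equation}
Let $\pi$ be a Freiman $2$-isomorphism from $A$ into a finite group $G$. Then there are $a_0\in A$, a set $A'\subset A$ with $|A'|\ge|A|/2$, and a homomorphism $\chi$ from a subgroup of $G$ to $H/Z(H)$ such that
$$
\chi(\pi(a_0)\pi(b))=a_0bZ(H)\qquad(b\in A').
$$
\end{prop}

Note that \eqref{dense} implies $|A|\ge C\kappa$, so that $|A'|>\kappa$.

\begin{proof}
Put $\eta=C^{-1/2}$. Let $a,b,c,x,y$ be independent random elements, where $a,b,c$ are uniform in $A$, and each of $x,y$ is the product of independent uniform elements of $A$ and $V$. The law of $x$ is constant on cosets of $V$. It is therefore invariant under multiplication by $V$ and, as $H/V$ is abelian, under conjugation by $H$.

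We write $\approx$ between two random expressions if they are defined and equal with probability $1-O(\eta)$. The implied constants are absolute, and $C$ is taken large in terms of them.

\smallskip
\noindent\textbf{First step: extending $\pi$.}
Conditionally on $ab=g$, the element $a$ is uniform in $X_g=A\cap gA^{-1}$. This event has probability $|X_g|/|A|^2$, so the mean of $1/|X_{ab}|$ is $|A^2|/|A|^2$. Apply Lemma \ref{mix} to $X_g$ and $A$, and average over $g$ by Cauchy--Schwarz. The laws of $(ab,ac)$ and $(ab,ax)$ are then at distance at most
$$
\left(\frac{\kappa|A^2V|}{|A|}\cdot\frac{|A^2|}{|A|^2}\right)^{1/2}\le\eta.
$$
By symmetry, the same holds for $(ab,ac)$ and $(ay,ac)$. Multiplying the second coordinates by an independent uniform element of $V$ does not increase the distance, so it also holds for $(ab,ax)$ and $(ay,ax)$.

The pair $(g,g')=(ab,ac)$ always satisfies $P(g)^{-1}P(g')=Q(g^{-1}g')$. Consequently
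\begin{equation}\label{e1}
P(ab)^{-1}P(ax)\approx Q(b^{-1}x),\qquad P(ay)^{-1}P(ax)\approx Q(y^{-1}x).
\end{equation}
Fix a value $b_0$ of $b$ for which the first relation holds with probability $1-O(\eta)$. Define $F:H\to G$ by $F(h)=\pi(b_0)Q(b_0^{-1}h)$ where this makes sense, and arbitrarily elsewhere. This gives the first relation below, and the other two follow by substituting it in \eqref{e1}:
\begin{gather}
P(ax)\approx\pi(a)F(x),\qquad Q(a^{-1}x)\approx\pi(a)^{-1}F(x),\label{e2}\\
Q(y^{-1}x)\approx F(y)^{-1}F(x).\label{e3}
\end{gather}
The same argument in the opposite groups gives $F':H\to G$ with
\begin{equation}\label{e4}
P(xa)\approx F'(x)\pi(a),\qquad Q(xa^{-1})\approx F'(x)\pi(a)^{-1}.
\end{equation}

The pairs $(a,x)$ and $(a,{}^ax)$ have the same law. Applying \eqref{e2} and \eqref{e4} to the identities $ax=({}^ax)a$ and $xa^{-1}=a^{-1}({}^ax)$, we find
$$
F'({}^ax)\approx{}^{\pi(a)}F(x),\qquad F({}^ax)\approx{}^{\pi(a)}F'(x).
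$$
It follows that
\begin{equation}\label{e5}
F({}^{ab}x)\approx{}^{\pi(a)}F'({}^bx)\approx{}^{P(ab)}F(x).
\end{equation}

\smallskip
\noindent\textbf{Second step: an exact copy of $V$.}
We use self-correction, in the manner of Blum, Luby and Rubinfeld \cite{BLR}. Fix $v\in V$. Since $(vy)^{-1}(vx)=y^{-1}x$, relation \eqref{e3} gives
$$
F(vx)F(x)^{-1}\approx F(vy)F(y)^{-1}.
$$
Fixing a suitable value of $y$, we obtain $\psi(v)\in G$ such that $F(vx)\approx\psi(v)F(x)$, uniformly in $v$. For $v,v'\in V$ we have
$$
\psi(vv')F(x)\approx F(vv'x)\approx\psi(v)\psi(v')F(x),
$$
so $\psi$ is a homomorphism. If $\psi(v)=1$, then $P(avx)\approx P(ax)$ by \eqref{e2}, whence $v=1$. Thus $\psi$ is injective.

Call $h\in H$ regular if $F(z)=\psi(zh^{-1})F(h)$ for more than half of the $z\in Vh$. By Markov's inequality, $x$ is regular with probability $1-O(\eta)$. Two regular elements $h,h'$ of the same coset have such a $z$ in common, so $F(h')=\psi(h'h^{-1})F(h)$. We may therefore redefine $F$, without changing it at regular elements, so that
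\begin{equation}\label{e6}
F(vh)=\psi(v)F(h)\qquad\text{for all }v\in V,\ h\in H.
\end{equation}
Now $F$ is injective on each coset of $V$, and \eqref{e5} remains valid.

\smallskip
\noindent\textbf{Third step: the homomorphism.}
For $g\in A^2$, let $M_g$ be the set of $z\in H$ with $F({}^gz)={}^{P(g)}F(z)$. If $z\in M_g$, then by \eqref{e6} we have $vz\in M_g$ exactly when $\psi({}^gv)={}^{P(g)}\psi(v)$. These $v$ form a subgroup of $V$. So $M_g$ contains either all of a given coset of $V$ or at most half of it. By \eqref{e5}, we have $Vc\subset M_{ab}$ with probability $1-O(\eta)$.

Two independent uniform elements of $A$ commute with probability at most $2\kappa/|A|\le2\eta^2$. By Markov's inequality we can thus choose $a_0,c_1,c_2\in A$ such that $c_1c_2\ne c_2c_1$ and
$$
A'=\{b\in A: Vc_1\cup Vc_2\subset M_{a_0b}\}
$$
has at least $|A|/2$ elements. As conjugation preserves each coset of $V$, the set
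$$
\Lambda=\{(g,k)\in H\times G: F({}^gz)={}^kF(z)\text{ for all }z\in Vc_1\cup Vc_2\}
$$
is a group. It contains $(a_0b,\pi(a_0)\pi(b))$ for $b\in A'$. If $(g,1)\in\Lambda$, the injectivity of $F$ on cosets shows that $g$ commutes with $c_1$ and $c_2$, so $g\in Z(H)$. Hence $\chi(k)=gZ(H)$, for $(g,k)\in\Lambda$, defines the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thH}]
Let $L$ be the least positive integer such that $(Lp^2)^{3\theta-2}\ge4Cp^2$. Since $3\theta-2>2/3$, we have $L<p$ for large $p$. Moreover
$$
|A_0|=Lp^2,\qquad |A_0^2|\le(2L-1)p^2,\qquad 4Cp^2\le|A_0|^{3\theta-2}\le8Cp^2.
$$
As $A^2V\subset A_0^2$, condition \eqref{dense} holds. The image of $\chi$ is a subgroup of $H/Z(H)\cong\F_p^2$ with at least $|A'|/p>p$ elements, so $\chi$ is onto. The $|A'|$ elements of $\pi(a_0)\pi(A')$ lie in at most $Lp$ fibres of $\chi$, so $|\ker\chi|\ge|A'|/(Lp)$. Therefore
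$$
|G|\ge\frac{p^3|A|}{2|A_0|}\ge c|A_0|^{(9\theta-8)/2}|A|\ge c|A|^{(9\theta-6)/2},
$$
with $c=\frac12(8C)^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} for $\theta>5/6$]
Let $1<\varphi<6\theta-4$ and $H=\mathrm{Aff}(q)$. Write $q-1=LR$, let $T$ be the subgroup of $\F_q^*$ of order $L$, and let $u$ generate $\F_q^*$. We take for $A_0$ the set of maps with slope in $uT$. Then $|A_0^2|=|A_0|=qL$.

Suppose that $A\subset A_0$ satisfies \eqref{dense}. Since $Z(H)$ is trivial, the image of $\chi$ is a subgroup of $H$ containing $a_0A'$. The slopes of $a_0A'$ lie in $u^2T$, which has order at least $R/2$ in $\F_q^*/T$. For $g\in a_0A'$, the sets $g^ja_0A'$ with $0\le j<R/2$ are thus disjoint, and
\begin{equation}\label{e7}
|G|\ge\frac{R|A|}4=\frac{q(q-1)}{4|A_0|}\,|A|.
\end{equation}
It is now enough to arrange that $q\to\infty$ and $q=|A_0|^{\rho+o(1)}$ for a fixed $\rho\in(\varphi/2,3\theta-2)$. Indeed, $|A|\ge|A_0|^\theta$ then implies \eqref{dense} for large $q$, and \eqref{e7} gives $|G|\ge|A_0|^{\varphi-1}|A|\ge|A|^\varphi$.

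This amounts to making $\log L/\log q$ converge to a point of a given nonempty open interval $I\subset(0,1)$. Let $\Phi_j$ denote the cyclotomic polynomials. Fix $k$ such that $(\deg\Phi_k)/k$ is less than the length of $I$; the product of sufficiently many initial primes will do. The degrees of the $\Phi_j$ with $j\mid k$ are at most $\deg\Phi_k$, and their sum is $k$. So some partial product $\Phi$ of these polynomials has $(\deg\Phi)/k\in I$. Take $q=p^k$ and $L=\Phi(p)$, with $p\to\infty$.
\end{proof}

\begin{rem}
The same exponents are attained by symmetric sets containing $1$, with $|A_0^2|<2|A_0|$. Let $q=p$, and let $A_0$ consist of the maps with slope $u^i$, $|i|\le L$, where $2L+1<p$. Since $|A'|>p$, the image of $\chi$ contains $V$, and $a_0A'$ has at least two slopes. If $j$ is the index of this image in $H$, then $j\le2L$, and $a_0A'$ has at most $2L/j+1\le4L/j$ slopes. Hence $j\le4|A_0|/|A|$, and $|G|\ge|H|/j$ gives the final bound in \eqref{e7} again. Here $L$ may be chosen freely.
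\end{rem}

\section{\bf Proof of Theorem \ref{th1} for arbitrary $\theta$}\label{s4}

Fix an integer $m\ge4/\theta$, and take $d$ and $\omega$ from Property 4. Let $N=\F_p^d\times\F_p^m$ with the law
$$
(v,w)(v',w')=\big(v+v',\,w+w'+\tfrac12\omega(v,v')\big).
$$
The commutator of these two elements is $(0,\omega(v,v'))$. Let $H=N\rtimes\F_p^*$, where $\lambda\in\F_p^*$ acts by $(v,w)\mapsto(\lambda v,\lambda^2w)$. For a generator $u$ of $\F_p^*$ we put $A_0=Nu$, so that
$$
|A_0^2|=|A_0|=p^{m(m+1)/2},\qquad |A_0|^\theta\ge p^{2m}.
$$
Theorem \ref{th1} follows from the next proposition, with $\varphi_\theta=1+\frac{2\delta}{m(m+1)}$.

\begin{prop}\label{sparse}
There is $\delta=\delta(m)>0$ such that, for all large $p$, every $2$-model $G$ of a set $A\subset A_0$ with $|A|\ge p^{2m}$ has order $|G|\ge p^\delta|A|$.
\end{prop}

Suppose this is false. Along an infinite sequence of primes $p$, we then have sets $A\subset A_0$ with $|A|\ge p^{2m}$ and Freiman $2$-isomorphisms $\pi:A\to G$ with $|G|=p^{o(1)}|A|$.

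Fix a nonprincipal ultrafilter on this sequence. Sets and group elements below depend on $p$, while a \emph{fixed} number does not. Assertions about them are meant for almost all $p$, that is, for a set of $p$ in the ultrafilter. We measure sets by the ultrafilter limit
$$
\Delta(X)=\lim\frac{\log|X|}{\log p},
$$
the coarse dimension used by Hrushovski \cite{Hr}. Put $\sigma=\Delta(A)=\Delta(G)\ge2m$.

Let $\Gamma\subset H\times G$ be the graph of $\pi$, and let $\Gamma_r=(\Gamma\cup\Gamma^{-1}\cup\{1\})^r$. Since $P$ is injective, $|\Gamma^2|\le|G|$. By Property 3 we may shrink $A$, without changing $\Delta(A)$, so that $\Delta(\Gamma_r)=\sigma$ for every fixed $r$. We claim that for fixed $r$,
\begin{equation}\label{fib}
\text{all fibres of }\Gamma_r\to H\text{ and of }\Gamma_r\to G\text{ have size at most }p^{o(1)}.
\end{equation}
Indeed, both projections are injective on $\Gamma$, so a fibre $Y$ satisfies $|Y||\Gamma|=|Y\Gamma|\le|\Gamma_{r+1}|$.

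For $\xi=((v,w),g)\in N\times G$ we write $\bar\xi=v$ and $\xi_G=g$. Both maps are homomorphisms. Call $X\subset N\times G$ \emph{large} if $\Delta(X)=\sigma$ and $X\subset\Gamma_r$ for some fixed $r$. For instance, $\Gamma\Gamma^{-1}$ is large.

\smallskip
\noindent\textbf{First step: minimizing the linear span.}
Choose a large set $X_0$ for which the span $U$ of $\bar X_0$ has least dimension. Call $X$ \emph{admissible} if it is large and $\bar X\subset U$. By minimality, $\bar X$ then spans $U$. By \eqref{fib} we have $\dim U+m\ge\sigma\ge2m$. Property 4 therefore shows that
$$
U_0=\{e\in U:\omega(e,U)=\{0\}\}
$$
is a proper subspace of $U$.

\begin{lemma}\label{gap}
There is a fixed $\mu>0$ such that $\Delta(\omega(e,\bar X))\ge\mu$ for every admissible $X$ and every $e\in U\setminus U_0$.
\end{lemma}

\begin{proof}
For each $p$ choose $e_0\in U\setminus U_0$ minimizing $|\omega(e_0,\bar X_0)|$, and put $\mu=\Delta(\omega(e_0,\bar X_0))$. If $\mu=0$, then $\xi\mapsto\omega(e_0,\bar\xi)$ is constant on a large subset $Y$ of $X_0$. The admissible set $YY^{-1}$ then projects into the proper subspace $\{v\in U:\omega(e_0,v)=0\}$, which is impossible. So $\mu>0$.

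Given $X$ and $e$, choose $Y\subset X$ with $|Y|\ge|X|/|\omega(e,\bar X)|$ on which $\omega(e,\bar\xi)$ is constant. Then $|X_0Y|\ge|\omega(e,\bar X_0)||Y|$. Since $X_0Y\subset\Gamma_r$ for some fixed $r$, we get $\sigma\ge\mu+\sigma-\Delta(\omega(e,\bar X))$.
\end{proof}

\noindent\textbf{Second step: minimizing the set of commutators.}
For admissible $X$ and fixed $t\ge1$, let $\Omega_t(X)$ be the set of sums of $t$ elements of $\omega(\bar X,\bar X)$. Put
$$
f(X)=\sup_t\Delta(\Omega_t(X))\in[0,m].
$$
Choose an admissible $X_1$ with $f(X_1)<\inf f+\mu$, and let $S=X_1X_1^{-1}$. This set is admissible. As $\omega$ is bilinear and alternating, $\Omega_t(S)\subset\Omega_{4t}(X_1)$, and so
\begin{equation}\label{core}
f(S)<f(Y)+\mu\qquad\text{for every admissible }Y.
\end{equation}

For $k\in G$, let
$$
\mathcal R_k=\{(\xi,\xi')\in S\times S:\xi'_G=k\xi_Gk^{-1}\},
$$
and let $S_k$ be the set of first coordinates of these pairs. Then $S_k$ is admissible for every choice of $k$. To see this, let $B$ be the projection of $X_1$ to $G$, so that $\Delta(B)=\sigma$ by \eqref{fib}. For some $g\in G$, the set $B'=B\cap k^{-1}Bg$ has at least $|B|^2/|G|$ elements, and hence $\Delta(B')=\sigma$. Both $B'B'^{-1}$ and $kB'B'^{-1}k^{-1}$ lie in $BB^{-1}$, which is the projection of $S$. Thus $|S_k|\ge|B'|$.

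For a given $p$, say that $k\in G$ \emph{has multiplier} $\lambda\in\F_p^*$ if
$$
\bar\xi'\in\lambda\bar\xi+U_0\qquad\text{for all }(\xi,\xi')\in\mathcal R_k.
$$
The next lemma shows that it suffices to check this on an admissible set. This is what prevents losses from accumulating along long products.

\begin{lemma}\label{key}
Let $k\in G$ and $\lambda\in\F_p^*$, let $Y\subset S$ be admissible, and let $r$ be fixed. Suppose that to each $\zeta\in Y$ one can assign $\zeta^*\in\Gamma_r\cap(N\times G)$ with
$$
\zeta^*_G=k\zeta_Gk^{-1},\qquad \overline{\zeta^*}\in\lambda\bar\zeta+U_0.
$$
Then $k$ has multiplier $\lambda$.
\end{lemma}

\begin{proof}
Otherwise we can choose $(\xi,\xi')\in\mathcal R_k$ with $e=\lambda^{-1}\bar\xi'-\bar\xi\in U\setminus U_0$. Fix $t$. For $\zeta,\zeta_i,\tau_i\in Y$, consider the two elements
$$
[\xi;\zeta]\prod_{i=1}^t[\zeta_i;\tau_i]
\qquad\text{and}\qquad
[\xi';\zeta^*]\prod_{i=1}^t[\zeta_i^*;\tau_i^*].
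$$
They lie in $\Gamma_{r'}$ for a fixed $r'$, and conjugation by $k$ takes the $G$-coordinate of the first to that of the second. Their $N$-coordinates are $(0,w)$ and $(0,w')$, where
$$
w=\omega(\bar\xi,\bar\zeta)+\sum_{i=1}^t\omega(\bar\zeta_i,\bar\tau_i),
\qquad
w'=\lambda^2\big(w+\omega(e,\bar\zeta)\big).
$$
Here we used that $\omega$ vanishes on $U\times U_0$.

We count the pairs $(w,w')$ so obtained. Such a pair determines $\omega(e,\bar\zeta)$, and each $\zeta$ gives $|\Omega_t(Y)|$ values of $w$. So there are at least $|\omega(e,\bar Y)||\Omega_t(Y)|$ pairs. On the other hand $w\in\Omega_{t+1}(S)$. By \eqref{fib}, a value of $w$ leaves at most $p^{o(1)}$ choices for the $G$-coordinates, and each of these leaves at most $p^{o(1)}$ choices for $w'$. Lemma \ref{gap} now yields
$$
\mu+\Delta(\Omega_t(Y))\le\Delta(\Omega_{t+1}(S))\le f(S).
$$
Taking the supremum over $t$ contradicts \eqref{core}.
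\end{proof}

\noindent\textbf{Third step: a cyclic quotient of order $p-1$.}
Let $\ell:H\to\F_p^*$ be the natural projection. We claim that, for almost all $p$,
\begin{equation}\label{all}
k\text{ has multiplier }\ell(h)\qquad\text{for every }(h,k)\in\langle\Gamma\rangle.
\end{equation}
The identity element has this property, by Lemma \ref{key} with $Y=S$ and $\zeta^*=\zeta$. As $\langle\Gamma\rangle$ is finite, each of its elements is a product of elements of $\Gamma$. If the claim fails, choose for almost every $p$ a counterexample with the fewest factors; their number may depend on $p$. It can be written $\gamma\cdot(h,k)$, where $\gamma=(a,\pi(a))\in\Gamma$ and $k$ has multiplier $\ell(h)$.

For each $\zeta\in S_k$ choose $\zeta'$ with $(\zeta,\zeta')\in\mathcal R_k$, and put $\zeta^*=\gamma\zeta'\gamma^{-1}$. These elements lie in $N\times G$ and in $\Gamma S\Gamma^{-1}$, which is contained in $\Gamma_r$ for a fixed $r$. Since $a\in Nu$, we have
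$$
\zeta^*_G={}^{\pi(a)k}\zeta_G,\qquad
\overline{\zeta^*}=u\bar\zeta'\in\ell(ah)\bar\zeta+U_0.
$$
By Lemma \ref{key}, $\pi(a)k$ has multiplier $\ell(ah)$. This contradiction proves \eqref{all}.

Finally, let $(h,1)\in\langle\Gamma\rangle$. Since $\bar S$ spans $U$, there is $\xi\in S$ with $\bar\xi\notin U_0$. Applying \eqref{all} to $(\xi,\xi)\in\mathcal R_1$, we get $\ell(h)=1$. So $k\mapsto\ell(h)$, for $(h,k)\in\langle\Gamma\rangle$, is a well defined homomorphism from $\langle\pi(A)\rangle$ to $\F_p^*$. It sends all of $\pi(A)$ to the generator $u$. It is therefore onto, and its fibres have at least $|A|$ elements. Thus $|G|\ge(p-1)|A|$, contrary to $\Delta(G)=\Delta(A)$. This proves Proposition \ref{sparse}, and with it Theorem \ref{th1}. \qed

\end{document}
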